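\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pull-1 is PSPACE-complete, and the certification of motion planning gadgets with movable walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pull-1 is the simplest motion planning problem in which an agent pulls blocks: it may pull one block at a time, and no block is fixed. Reaching a goal by pulling is known to be PSPACE-complete when fixed blocks or walls are available, but without them only NP-hardness was known. We prove that Pull-1 is PSPACE-complete. This answers, for optional pulls of strength one, a question left open by Ani et al.\ in 2020.

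A thick wall resists pushing but not pulling, so the agent can damage a construction at every corner. We allow such broken states and show that they can never help. We use two tools that may apply elsewhere. The first is a PSPACE-hard planar system in which only one gadget, a diode, needs a delicate construction. The second is a short certificate, an \emph{inert tree}, showing that the agent's territory will never grow again, whatever it does to the walls. With these certificates the whole proof can be checked by hand.
\end{abstract}

\section{Introduction}

The \emph{Pull} family of problems takes place on a rectangular grid with unit blocks, an agent, and a goal cell. The agent steps between adjacent empty cells, and as it steps it can drag blocks that lie directly behind it. In Pull?-$k$ it may drag up to $k$ blocks or decline to do so, while in Pull!-$k$ dragging is compulsory. The suffix F permits fixed blocks. We write \emph{Pull-1} for Pull?-1, which has optional pulls, strength one, and no fixed blocks. Figure~\ref{fig:move} shows a move.

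\begin{figure}[ht]
\begin{verbatim}
                   # # # # #          # # # # #
                   # # @ . .    ->    # . # @ .
                   # # . # #          # # . # #
\end{verbatim}
\caption{The agent (\texttt{@}) steps east from a corner and pulls a block (\texttt{\#}) out of the wall.}
\label{fig:move}
\end{figure}

Ritt~\cite{ritt} proved that reaching a goal by pulling is NP-hard, even without fixed blocks. Pereira, Ritt, and Buriol~\cite{prb} proved PSPACE-completeness for a storage version with fixed blocks. Ani et al.~\cite{pull} then proved that reaching a goal is PSPACE-complete for Pull?-$k$F, Pull!-$k$F, and most other variants with fixed blocks or walls. They left the complexity without fixed blocks open. To our knowledge, NP-hardness has remained the best lower bound there.

The corresponding step for pushing was taken recently. After Push-1F was shown to be PSPACE-complete by means of checkable gadgets~\cite{checkable}, DeStefano and Liang~\cite{dl} and, independently, the MIT Hardness Group~\cite{mit} removed the fixed blocks. Both proofs build their walls from $2\times2$ squares of blocks, which cannot be pushed. Pulling offers no such material, because the block at the end of any straight corridor can be pulled out. Nor does time reversal transfer the result. A reversed push is a pull, but reversal exchanges the prescribed initial arrangement with the unconstrained final one.

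In this work we prove that Pull-1 is PSPACE-complete. Like DeStefano and Liang~\cite{dl}, we consider every state of a construction made of movable blocks and account for blocks that travel through its ports. They arrange that broken states fail a check-path. Checkable gadgets themselves are due to Ani et al.~\cite{checkable}. Our proof shows directly that damage to a one-way valve never helps, so there is no separate checking phase. The valve is built around a $2\times3$ room, as is the Push-1 diode of~\cite{dl}, although its mechanism is different.

In Section~\ref{s:gadget}, we recall the gadget framework and show that planar systems of diodes and \emph{switches} can simulate constraint logic. In Section~\ref{s:verif}, we introduce the certificates that take the place of the computer verification in~\cite{dl}. In Section~\ref{s:proof}, we construct the valve, the diode, and the switch. We then show that damage to the corridors between them is useless, which completes the proof.

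\section{Gadget framework and a hard system}
\label{s:gadget}

We use the motion-planning-through-gadgets framework~\cite{dglr}. A \emph{gadget} has finitely many states and locations. Each of its transitions takes the agent from one location to another and may change the state. A \emph{system} groups the locations of its gadgets into \emph{nodes}, within which the agent moves freely. The system is \emph{planar} if it can be drawn without crossings, respecting the cyclic order of the locations of each gadget.

\begin{definition}[Diode]
A \emph{diode} has one state and one transition, from its \emph{entrance} to its \emph{exit}.
\end{definition}

\begin{definition}[Switch]
A \emph{switch} has two \emph{sides} and two \emph{exits}, which alternate in cyclic order. Its state designates one side as the \emph{owner}. An agent at the owner may go to either exit without changing the state. It may instead \emph{hand over} the switch, which makes the other side the owner and leaves the agent where it is. There are no other transitions. A node \emph{owns} the switch if it contains the owner.
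\end{definition}

\paragraph{Constraint logic}
A \emph{constraint graph} is a cubic graph whose vertices are of type OR or AND. At an AND vertex, one incident edge is \emph{heavy} and two are \emph{light}. An orientation is \emph{legal} if every OR vertex has an incoming edge, and every AND vertex has its heavy edge or both of its light edges incoming.

\begin{theorem}[Hearn and Demaine~\cite{ncl}]
\label{thm:ncl}
Given a plane constraint graph $G$, a legal orientation, and an edge $\varepsilon^*$, it is PSPACE-hard to decide whether $\varepsilon^*$ can be reversed by a sequence of single-edge reversals through legal orientations.
\end{theorem}

\paragraph{From constraint logic to switches}
As in earlier reductions from constraint logic~\cite{ncl,pull,mit}, the agent will walk around the graph and reverse one edge at a time. The system $\mathcal N(G)$ consists of the following parts.
\begin{itemize}
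\item Each face of $G$ gets a \emph{face node}, and each OR vertex becomes a node.
\item An AND vertex with heavy edge $H$ and light edges $L,L'$ becomes three nodes $\alpha,\beta,\gamma$, which receive the ends of $H,L,L'$ respectively. A diode leads from $\beta$ to $\alpha$. An inner switch $\sigma$ has its sides in $\alpha$ and $\gamma$. One of its exits is in $\beta$, and the other is in a new node with no further connection. Initially $\alpha$ owns $\sigma$ if and only if $L'$ is incoming.
\item Each edge becomes a switch. Its sides are in the nodes at its two ends, and its head is the owner. Its exits are in the adjacent face nodes. From each of these face nodes, a diode leads to the node at each end of the edge.
\end{itemize}
The system is planar. Draw $\alpha,\beta,\gamma$ as a small triangle, with $\sigma$ on the side $\alpha\gamma$ and its exit to $\beta$ inside the triangle, and run the diodes from the faces alongside the edges. We always regard an edge as pointing to the end that owns it.

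\begin{proposition}
\label{prop:system}
Let the agent start at a face node of $\mathcal N(G)$. The edge $\varepsilon^*$ can be reversed if and only if the agent can hand over $\varepsilon^*$ and afterwards reach a face node.
\end{proposition}

\begin{proof}
The agent can travel between face nodes without changing any state. To cross an edge, it takes the diode to the owner and leaves through the switch into the other face. It can also imitate any legal reversal of an edge $\varepsilon$ that points to a vertex $x$.
\begin{itemize}
\item If $x$ is an OR vertex, it enters $x$, hands over $\varepsilon$, and leaves through another incoming edge.
\item If $\varepsilon=H$, then $L$ and $L'$ are incoming. If $\gamma$ owns $\sigma$, the agent first enters $\gamma$, hands over $\sigma$, and leaves through $L'$. It then enters $\alpha$, hands over $H$, passes through $\sigma$ to $\beta$, and leaves through $L$.
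\item If $\varepsilon=L$, then $H$ is incoming. The agent enters $\beta$, hands over $L$, takes the diode to $\alpha$, and leaves through $H$.
\item If $\varepsilon=L'$, then $H$ is incoming. If $\alpha$ owns $\sigma$, the agent first enters $\alpha$, hands over $\sigma$, and leaves through $H$. It then enters $\gamma$, hands over $L'$, passes through $\sigma$ to $\beta$ and on to $\alpha$, and leaves through $H$.
\end{itemize}

For the converse, divide a play into \emph{excursions} from one face node to the next. We claim that between excursions every OR node owns an edge, and every AND vertex satisfies the following two conditions.
\begin{enumerate}
\item[(i)] If $\alpha$ owns $\sigma$, then $\gamma$ owns $L'$.
\item[(ii)] If $\alpha$ does not own $H$, then $\alpha$ owns $\sigma$ and $\beta$ owns $L$.
\end{enumerate}
The claim holds initially, and it implies that the orientation is legal. An excursion stays among the nodes of one vertex $x$ and only turns edges away from $x$, so it preserves the claim at all other vertices. If $x$ is an OR vertex, the agent leaves through an edge that $x$ still owns.

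Let $x$ be an AND vertex. Only a handover at $\gamma$ can violate (i), and $\gamma$ can be entered only from a face. The agent leaves $\gamma$ through $L'$ or $\sigma$, so $\gamma$ owns one of them at that moment and for the rest of the excursion. This gives (i).

For (ii), suppose that $\alpha$ does not own $H$ at the end of the excursion. If the excursion ends through $L'$, it visited only $\gamma$, and handovers at $\gamma$ preserve (ii). Otherwise it ends through $L$, so $\beta$ owns $L$. If the agent visited $\alpha$, its last departure from $\alpha$ was through $\sigma$, which $\alpha$ therefore still owns. If it did not visit $\alpha$, then $\alpha$ already lacked $H$ at the start, so it owned $\sigma$ and still does.

During an excursion, $x$ only loses incoming edges, and it is satisfied at the end. Hence every orientation on the way is legal, and every handover of an edge is a legal reversal.
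\end{proof}

\section{Verification by certificates}
\label{s:verif}

\subsection{Constructions and towing}

A \emph{configuration} of Pull-1 specifies the occupied cells and the position of the agent. The agent's own cell counts as empty. In a move, the agent steps from a cell $q$ to an adjacent empty cell $q'$. If the cell $p=2q-q'$ is occupied, the agent may move that block to $q$. We denote this pull by $p\to q$. A \emph{solution} is a sequence of moves that takes the agent to the goal.

As in~\cite{dl}, a \emph{construction} is a part of the board with designated \emph{ports}. A \emph{visit} runs from the moment the agent enters at a port until it next leaves at a port. DeStefano and Liang give the agent a state that records whether it crosses a port with a block. We have to consider both possibilities as well. Our layout will ensure that a block towed through a port either traps the agent or can be discarded by the following lemma.

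\begin{lemma}[Deletion]
\label{lem:del}
Delete any set of blocks from the initial configuration of a play, and replace each pull of a deleted block by a plain step. The result is a legal play with the same walk of the agent.
\end{lemma}

\begin{proof}
At all times the remaining blocks are where they were in the original play. Every cell that was empty in that play is therefore still empty.
\end{proof}

\subsection{Inert trees}

The agent's \emph{region} is its connected component of empty cells, where cells are adjacent if they share a side. A pull can enlarge the region only through the one cell that it vacates. The next definition rules this out without reference to the positions of the blocks.

\begin{definition}[Inert tree]
Let $T$ be a set of cells. A \emph{tip} of $T$ is a cell $p\notin T$ such that $p+\delta$ and $p+2\delta$ belong to $T$ for some unit vector $\delta$. The tip is \emph{smooth} if all its neighbors in $T$ are connected to each other through cells of $T$ in the $3\times3$ square centered at $p$. We call $T$ an \emph{inert tree} if it induces a tree in the grid and all its tips are smooth.
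\end{definition}

A tip with only one neighbor in $T$ is smooth. In particular, a straight line of cells is an inert tree.

\begin{lemma}
\label{lem:inert}
Suppose that $T$ induces a tree and contains the agent's region $R$. After a pull $p\to q$ in which $p$ belongs to $T$ or is a smooth tip of $T$, the region is contained in $R\setminus\{q\}$. Consequently, a region that lies in an inert tree never gains a cell during the rest of the play.
\end{lemma}

\begin{proof}
The agent lands on $q'=2q-p$. Let $R'$ be the component of $q'$ in $R\setminus\{q\}$. It suffices to show that $p$ has no neighbor in $R'$. Let $s\ne q$ be a neighbor of $p$ in $T$. There is a path in $T$ from $s$ to $q$ that avoids $q'$. It runs through $p$ if $p\in T$, and inside the $3\times3$ square around $p$ otherwise. If $s$ were in $R'$, there would also be a path from $s$ to $q$ through $q'$, which is impossible in a tree.

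In every pull, $q$ and $q'$ lie in $R$, so $p$ belongs to $T$ or is a tip of $T$. The last statement follows by induction.
\end{proof}

\section{Pull-1 is PSPACE-complete}
\label{s:proof}

We build a valve, join two valves to obtain a diode, and use two diodes in a switch. We then lay out $\mathcal N(G)$ on a board that is otherwise filled with blocks.

\paragraph{Valve}

The valve is shown in Figure~\ref{fig:valve}. Its entrance corridor is $I=\{(1,y):y\ge1\}$, and its exit corridor is $O=\{(x,2):x\ge4\}$. We treat both as rays, each with a port at a distant cell. The wall cells marked $1,\dots,8$ are called $w_1,\dots,w_8$. The block that starts on $c$ is called $X$.

\begin{figure}[ht]
\begin{verbatim}
                 x =  -2 -1  0  1  2  3  4  5  6  7
               y = 4   #  #  #  I  #  #  #  #  #  #
                   3   #  #  #  I  #  #  #  #  #  #
                   2   #  #  #  I  #  7  o  O  O  O
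                   1   #  #  1  i  5  u  v  8  #  #
                   0   #  #  a  b  c  t  6  #  #  #
                  -1   #  2  d  e  f  4  #  #  #  #
                  -2   #  #  #  #  3  #  #  #  #  #
\end{verbatim}
\caption{The valve, with $i\in I$ and $o\in O$. Lettered cells start empty, except for $c$. All other cells, including the numbered ones, start with a movable block.}
\label{fig:valve}
\end{figure}

In the intended traversal, the agent walks down to $b$ and steps to $a$, pulling $X$ onto $b$. It continues through $d,e,f,c$ and steps to $t$, pulling $X$ back onto $c$. It then leaves through $u,v,o$. This restores the initial arrangement of blocks.

\begin{lemma}
\label{lem:valve}
Consider a play of the valve in which no block is ever on a port or crosses one. Suppose that after each departure through the entrance, the agent's next arrival, if any, is through the entrance. Then no visit begins at the exit and ends at the entrance, and the agent stands only on $I$, $O$, and the labeled cells of Figure~\ref{fig:valve}.
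\end{lemma}

\begin{figure}[ht]
\begin{verbatim}
     T0               T1               T2               T3
     . . . . . o O    . . I . . . .    . . I . . . .    . . I . . . .
     . . . . u v .    . 1 i 5 . . .    . . i 5 . . .    . . i 5 . . .
     . a . c t . .    . . b . . . .    . a b . . . .    . a b . . . .
     . d e f . . .    . d e f 4 . .    . . e f 4 . .    2 d . . . . .

     T4               T4'              T5               T5'
     . . I . . . .    . . I . . . .    . . . . . . .    . . . . . . .
     . 1 i 5 . . .    . 1 i 5 . . .    . 1 . 5 . . .    . 1 . 5 . . .
     . . . c t 6 .    . . . c . . .    . a . c t 6 .    . a . c . . .
     . d e f . . .    . d e f 4 . .    . d e f . . .    . d e f 4 . .

     T6               T7               T8               T9
     . . . . 7 o O    . . . . 7 o O    . . . . 7 . .    . . . . 7 o O
     . . . . u . .    . . . . u . 8    . . . . u v .    . . . . . v .
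     . a . c t 6 .    . a . c t . .    . a . c t . .    . . . . . . .
     . d e f . . .    . d e f . . .    . d e f . . .    . . . . . . .
\end{verbatim}
\caption{Twelve inert trees, drawn in the window $-1\le x\le5$, $-1\le y\le2$. Here a dot is a cell outside the tree. A tree that shows \texttt{I} or \texttt{O} contains the whole ray.}
\label{fig:trees}
\end{figure}

\begin{proof}
Each set in Figure~\ref{fig:trees} induces a tree. The following table lists the tips that have more than one neighbor in the tree. The pictures show that each of them is smooth, so all twelve trees are inert.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
T_0 & b,\ w_4,\ w_5,\ w_6,\ w_7,\ w_8 & T_5 & b,\ w_4\\
T_2 & w_1,\ c,\ d & T_6,\ T_7 & b,\ w_4,\ w_5\\
T_3 & w_1,\ c,\ e,\ (-1,0) & T_8 & b,\ w_4,\ w_5,\ w_6\\
T_4 & b,\ u,\ w_4,\ (2,2) & T_1,\ T_5',\ T_9 & \text{none}\\
T_4' & b,\ (2,2) & &
\end{array}
\]
Call the agent \emph{lost} if its region lies in one of these trees and does not contain the exit port. A lost agent stays lost. Its region never grows, by Lemma~\ref{lem:inert}, and if it leaves through the entrance then it returns to the same region. Both conclusions of the lemma hold from then on.

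Call a configuration \emph{standard} if it arises from the initial one by placing $X$ on $b$ or $c$ and making any subset of the following displacements.
\[
\begin{array}{ll@{\qquad\qquad}ll}
(1)& w_1\text{ to }a & (5)& w_5\text{ to }u\\
(2)& w_2\text{ to }d\text{ or }e & (6)& w_6\text{ to }v\\
(3)& w_3\text{ to }f & (7)& w_7\text{ to a cell of }O\\
(4)& w_4\text{ to }t,\text{ possibly followed by }(4,-1)\text{ to }w_4 & &
\end{array}
\]

\emph{The exit side.} Call the agent \emph{outbound} if the configuration is standard and the region lies in $T_0$ and contains the exit port. This is the situation if the agent's first arrival is through the exit. The region of an outbound agent stays in $T_0$, which does not meet $I$.

The tree $T_0$ is a path. A pull that moves the agent away from the exit cuts it off, so it becomes lost. A pull that moves it toward the exit either takes the block behind the start of one of the eight straight stretches of $T_0$, or moves such a block further along its stretch. These pulls give the displacements (1)--(7) and the move of $X$ from $b$ to $c$. Thus the agent remains outbound or becomes lost. In particular, an outbound agent leaves the valve in a standard configuration.

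\emph{The entrance side.} It remains to follow an agent that arrives through the entrance in a standard configuration. Let
\[
\Lambda=(T_4\setminus\{w_1\})\cup\{a\},\qquad \Lambda'=(T_4'\setminus\{w_1\})\cup\{a\}.
\]
In a standard configuration, each empty wall cell comes with its displaced block. For example, if $w_5$ is empty then $u$ is occupied. We can therefore read off the region of the entrance.
\begin{itemize}
\item Let $X$ be on $c$. If one of $a,d,e$ is occupied, the region lies in $T_1$, $T_2$, or $T_3$ respectively, according to the first occupied cell in that order. Otherwise we are in Case~A below.
\item Let $X$ be on $b$ and let $w_5$ be occupied. The region lies in $I\cup\{w_1\}\subset T_1$.
\item Let $X$ be on $b$ and let $w_5$ be empty. If $w_1$ is empty, the region lies in $T_4$ or $T_4'$. Otherwise it lies in $\Lambda$ or $\Lambda'$, and we are in Case~B below.
\end{itemize}
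In each of the three cases that follow, the region consists of permitted cells and misses the exit port. We show that every pull leads to one of the three cases, to a lost agent, or to an outbound agent. This proves the lemma.

\emph{Case A: the room is intact.} The block $X$ is on $c$, and the region consists of $I\cup\{a,b,d,e\}$ and a subset of $\{w_5,f,w_4\}$. The configuration is standard, or arises from a standard one by a pull $w_4\to f$. The table lists all possible pulls.
\[
\begin{array}{l|l}
\text{pull}&\text{outcome}\\\hline
(-1,0)\to a,\quad w_1\to a & \text{region in }T_1\\
w_2\to d,\quad (0,-2)\to d & \text{region in }T_2\\
(1,-2)\to e,\quad f\to e & \text{region in }T_3\\
w_1\to i & \text{region }\{w_5\}\subset T_1\\
u\to w_5,\quad w_4\to f,\quad (4,-1)\to w_4 & \text{Case A}\\
c\to b & \text{see below}
\end{array}
\]
After $c\to b$ the agent is on $a$. If $f$ is occupied, the region is $\{a,d,e\}$ and the agent is lost. Otherwise the configuration is standard and $a,d,e,f,c$ are empty. If $w_5$ is empty, we are in Case~B. If $w_5$ is occupied, then $u$ is empty, and we use the first of the following that applies.
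\begin{itemize}
\item If $t$ is occupied, the region lies in $T_5'$.
\item If $v$ is occupied, the region lies in $T_6$. It misses the exit port, because either $w_7$ is occupied or there is a block in $O$.
\item If $o$ is occupied, the region lies in $T_8$.
\item If $w_7$ is empty, there is a block further along $O$, and we are in Case~C.
\item Otherwise no wall block is displaced, and the agent is outbound.
\end{itemize}

\emph{Case B: the region lies in $\Lambda$ or $\Lambda'$, and $(-1,1)$ and $(0,2)$ are occupied.} Both sets induce trees, and each has $w_1$ as its only tip that is not smooth. Neither $(-1,1)$ nor $(0,2)$ is a tip. By Lemma~\ref{lem:inert}, every pull that does not start at $w_1$ keeps us in Case~B. After $w_1\to a$ the region lies in $T_4$ or $T_4'$, and after $w_1\to i$ it lies in $T_5$ or $T_5'$.

\emph{Case C: there is an empty square at the exit.} The region lies in $T_0\cup\{w_7\}$, contains $S=\{u,v,o,w_7\}$, and misses the exit port. The cells $(4,-1)$, $(5,0)$, and $(6,1)$ are occupied. None of these three is a tip of $T_0\cup\{w_7\}$.

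Consider a pull $p\to q$ with $q\notin S$. The cell $w_7$ is not adjacent to $p$, and it does not join two components of $T_0\setminus\{q\}$. The proof of Lemma~\ref{lem:inert} for $T_0$ therefore applies, and the region shrinks. Either it still contains $S$ and we remain in Case~C, or it lies in $T_0$ and the agent is lost. The pulls into $S$ are as follows.
\[
\begin{array}{l|l}
\text{pull}&\text{outcome}\\\hline
w_5\to u,\quad t\to u & \text{region in }T_9\\
w_6\to v & \text{region in }T_6\\
w_8\to v & \text{region in }T_7\\
(4,3)\to o,\quad (5,2)\to o & \text{region in }T_8\\
(2,2)\to w_7,\quad (3,3)\to w_7 & \text{region in }T_0
\end{array}
\]
The vacated cell can join the region only in the second and third rows. There the three occupied cells named above prevent any further gain. A block remains in $O$ in every row, so the agent is lost.
\end{proof}

\paragraph{Diode}

The proof above does not cover an agent that works on a valve from the entrance, leaves, and then approaches from the exit. Two valves in series protect each other against this. Our diode consists of two valves, with the exit of the first joined to the entrance of the second by a passage that has no other access.

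\begin{lemma}
\label{lem:diode}
Consider a play of the diode in which no block is ever on a port of either valve or crosses one. Then no visit to the diode begins at its exit and ends at its entrance, and both valves satisfy the conclusions of Lemma~\ref{lem:valve}.
\end{lemma}

\begin{proof}
Consider the play up to the first backward traversal of either valve, or the whole play if there is none. After leaving the first valve by its entrance, the agent could arrive next at its exit only by crossing the second valve backward. After leaving the second valve by its entrance, it could arrive next at its exit only by crossing the first valve backward. So both valves satisfy the hypothesis of Lemma~\ref{lem:valve} on this part of the play. That lemma shows that the supposed backward traversal does not occur.
\end{proof}

\paragraph{Switch}

The switch is a crossing of two straight corridors. The two arms of one corridor end at the ports for the two sides. Each arm of the other corridor leads through a diode to an exit. A single \emph{switch block} starts in the arm of the side that is not the owner.

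While this block is in the arm of one side, the other side is the owner. While it is on the crossing, we declare the owner to be the side from whose arm it came. The owner can walk to either exit when the block is off the crossing. To hand over the switch, the agent walks up to the block and tows it over the crossing into its own arm.

\begin{lemma}
\label{lem:switch}
Consider a play of the switch in which the diodes satisfy the hypothesis of Lemma~\ref{lem:diode} and no block is ever on a port or crosses one. Every visit either performs a transition of the switch gadget, or ends where it began and leaves the owner unchanged.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diode}, a visit that begins at an exit ends there and does not reach the crossing. The agent can therefore get into an exit arm only through the crossing. A pull of the switch block onto the crossing leaves the agent in a side arm, and the exit arms are then inaccessible for as long as the block stays on the crossing. Hence the block never leaves the line through the two sides.

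An agent that enters at a side $P$ can neither pass the block nor pull it away from $P$. If $P$ is not the owner, the block separates the agent from the exits and the owner stays the same. If $P$ is the owner, there are two possibilities. Either the block is not moved into a position that changes the owner, and the agent leaves at $P$ or at an exit. Or the owner changes, and the block forces the agent to leave at $P$. In the first case an exit can be reached only while the block is in the other side's arm.
\end{proof}

\paragraph{Layout}

We modify the switch of $\varepsilon^*$. Its two exit diodes are replaced by plain corridors. The side at the tail of $\varepsilon^*$ is detached from its node and leads to a dead end, which is the goal.

Expand each node of $\mathcal N(G)$ into a tree of maximum degree three, each switch into a crossing with its diodes, and each diode into two \emph{valve points} in series. The result is a plane graph of maximum degree four. Such a graph has an orthogonal grid drawing of polynomial size with the same embedding, computable in polynomial time~\cite{tamassia}.

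We call the dead ends and the bends that are not valve points \emph{corners}. Refine the grid by a constant factor and insert small detours so that two conditions hold. First, every valve point is at a bend. Second, every straight stretch that starts at a valve point, a branch point, or a crossing ends at a corner. Then scale the drawing by $1000$.

The cells of the drawing are empty, and all other cells of a surrounding rectangle hold blocks. At each valve point we place a rotated or reflected copy of Figure~\ref{fig:valve}, with the cell $(1,2)$ on the valve point. We also add the switch blocks. All ports are corners, and the agent starts at a corner in a face node.

The \emph{box} of a valve is the $13\times13$ square centered at its valve point. A \emph{segment} is a straight stretch of the drawing with its endpoints and all cells in boxes removed. Suppose that a segment ends at a corner or a branch point and the drawing does not continue straight on. Then the next $400$ cells in that direction form a \emph{stub}, which is initially full of blocks. Because of the scaling, a stub touches nothing except its own corner or branch point.

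Let $\Omega$ consist of the stubs, the cells of the drawing outside the boxes, and the rays and labeled cells of the valves. The \emph{reduced play} of a solution is obtained by deleting all blocks that start in stubs, as in Lemma~\ref{lem:del}.

\begin{lemma}
\label{lem:erosion}
In every solution, up to the first arrival at the goal, the agent stays in $\Omega$ and never reaches the last cell of a stub. In the reduced play, no block is ever on a corner.
\end{lemma}

\begin{proof}
We use induction on the number of moves. Suppose that the statement holds so far. Every block that has moved was at some time in line with two adjacent cells visited by the agent. It is therefore a switch block or started in a stub or a box. The same is true of a block pulled in the next move. In particular, all empty cells outside the boxes belong to $\Omega$.

Two kinds of pull cannot have occurred and cannot occur next:
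\begin{enumerate}
\item[(a)] a pull in which the agent steps into a stub, or deeper into one;
\item[(b)] a pull that brings a second block into a segment.
\end{enumerate}
Either pull would leave the agent's region inside a stub or a segment. That region is a straight line and does not contain the goal, so by Lemma~\ref{lem:inert} the play would not be a solution.

Every pull from a segment onto a corner is of kind (a). Thus only blocks from its own stubs ever occupy a corner, and in the reduced play no block does. Lemma~\ref{lem:diode} now applies to the reduced play, including the next move, and shows that a step inside a valve stays in $\Omega$. Any other step stays in $\Omega$ because it ends on an empty cell.

It remains to bound the depth. Remove the corners and stubs from $\Omega$, and call the remaining components \emph{sectors}. A sector is a single segment, or a branch point or crossing with at most four segments, or a valve with two segments. By (b), a sector holds at most $13^2+2=171$ blocks. By (a), a block in a sector never leaves it, and no block moves into a stub or deeper into one. So a block that has left a given stub lies on the corner of that stub or in one of at most two sectors. At most $1+2\cdot171=343$ blocks have therefore left the stub. For the agent to reach depth $j$, the first $j$ blocks must have left. Hence $j\le343<400$.
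\end{proof}

\begin{theorem}
Pull-1 is PSPACE-complete.
\end{theorem}

\begin{proof}
A configuration has polynomial size, so a solution can be guessed move by move in polynomial space. Membership follows from Savitch's theorem~\cite{savitch}. For hardness, we show that the board above, which is built in polynomial time, has a solution if and only if $\varepsilon^*$ can be reversed.

Suppose that $\varepsilon^*$ can be reversed. The agent follows the play from Proposition~\ref{prop:system} until it has first handed over $\varepsilon^*$ and returned to a face node. This uses only intended traversals, and it never uses the detached side of $\varepsilon^*$. The agent then travels to a face adjacent to $\varepsilon^*$, walks along the plain corridor to the crossing, and continues through the cleared arm to the goal.

Conversely, take a solution and pass to its reduced play. By Lemma~\ref{lem:erosion}, the agent stays in $\Omega$ and no block is ever on a port or crosses one. By Lemmas~\ref{lem:diode} and~\ref{lem:switch}, the diodes and the unmodified switches permit only the transitions of their gadgets.

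Until the block of $\varepsilon^*$ is first pulled onto its crossing, the modified switch allows only travel among its owner and its two face nodes. Such travel is also possible in $\mathcal N(G)$, by taking a diode to the owner and leaving through an exit. The goal lies behind this block, so the pull onto the crossing must occur. It leaves the agent in the owner's arm, and we count it as a handover of $\varepsilon^*$. From that side the agent cannot pass the block, so it must reach a face node before it can reach the goal. We have obtained a play of $\mathcal N(G)$ that hands over $\varepsilon^*$ and then reaches a face node. By Proposition~\ref{prop:system}, $\varepsilon^*$ can be reversed, and Theorem~\ref{thm:ncl} completes the proof.
\end{proof}

\section{Discussion}

Pull-1 has the same complexity as Push-1, although a thick wall gives no protection against pulling. The proof lets the agent pull blocks out of the walls and shows that doing so never helps.

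Our result covers optional pulls of strength one. It does not settle Pull?-$k$ for $k\ge2$, unlimited strength, or compulsory pulls without fixed blocks. With greater strength, a pull can vacate a cell deep inside a wall, which our certificates do not allow for. With compulsory pulls, even the intended traversal would damage the valve. Proposition~\ref{prop:system} does not depend on the pulling rule, so a suitable diode appears to be the main missing piece in these cases. Inert trees may also be useful in automated verification, since each one accounts for all later damage without enumerating it.

\end{document}
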